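\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1.}\ }
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Minimal prime factors of noetherian Hopf algebras]
{Noetherian Hopf algebras with birationally arbitrary minimal prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K. A. Brown and K. R. Goodearl asked whether the minimal prime factors of a noetherian Hopf algebra, over an algebraically closed field, are Morita equivalent, and whether they have the same Gelfand--Kirillov dimension. Zhao and Zhou recently proved that the dimensions agree. We show that the first question has a negative answer, and that no birational invariant of the centers other than dimension need agree. In any characteristic other than $2$, every finite list of function fields of equal transcendence degree arises from minimal prime factors of a single affine noetherian PI Hopf algebra.
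\end{abstract}

\maketitle

\section{Introduction}

The irreducible components of an affine algebraic group over an algebraically closed field are translates of one another, and so the minimal prime factors of its coordinate ring are isomorphic. The minimal prime factors of a finite dimensional Hopf algebra need not be isomorphic, but they are matrix algebras and hence Morita equivalent. At an Oberwolfach workshop in 2014, K. A. Brown and K. R. Goodearl asked whether the minimal prime factors of every noetherian Hopf algebra over an algebraically closed field are Morita equivalent, and whether they all have the same Gelfand--Kirillov (GK) dimension \cite[Question 2]{BGq} (see also \cite[\S1]{ZZ}). Equality of the dimensions was proved by Wu and Zhang \cite{WZ} for affine noetherian PI Hopf algebras, and it has just been proved in general by Zhao and Zhou \cite{ZZ}.

Here we answer the Morita question negatively, by proving a converse to the theorem of Zhao and Zhou. Suppose that the characteristic is not $2$, and let $K_1,\dots,K_r$ be any finitely generated extensions of the ground field having the same transcendence degree. We construct a pointed affine noetherian PI Hopf algebra with minimal primes $P_1,\dots,P_r$ such that the Goldie quotient ring of the $i$th factor is a full matrix ring over $K_i$. For instance, any two algebraic curves appear together in a Hopf algebra of GK dimension one. The examples come from pulling back a quantized enveloping algebra at a root of unity (or a modular enveloping algebra) along a suitable homomorphism into the spectrum of its standard central Hopf subalgebra. We rely on the known descriptions of the centers \cite{DKP,DP,MR,Vel} and Azumaya loci \cite{BG,BGo} of these algebras. In the last section we give an independent and elementary family of \emph{semiprime} examples, in which an arbitrary elliptic or hyperelliptic curve appears alongside a rational curve.

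\section{Preparatory Results}

Throughout, $k$ is an algebraically closed field of characteristic different from $2$, and algebras, varieties, and algebraic groups are defined over $k$. We write $\OO(G)$ for the coordinate ring of an affine algebraic group $G$, and $\Fract R$ for the Goldie quotient ring of a prime noetherian ring $R$. Our general references are \cite{McR} for noetherian and PI rings, \cite{KL} for GK dimension, and \cite{Mon} for Hopf algebras.

\sub{2.1} (i) Let $R$ be a prime noetherian PI algebra. By Posner's theorem, the center of $\Fract R$ is the fraction field of the center of $R$. Its transcendence degree over $k$ is $\GKdim R$ (see \cite[Chapter 10]{KL}). Morita equivalent algebras, and more generally derived equivalent algebras, have isomorphic centers. So the center of $\Fract R$ is invariant under both kinds of equivalence.

(ii) Let $H$ be an algebra finitely generated as a module over a central affine subalgebra $R$. Let $\mathfrak p$ be a minimal prime of $R$, and set $F:=\Fract(R/\mathfrak p)$. Suppose that $H\otimes_RF\to Q$ is a surjective $F$-algebra homomorphism onto a simple algebra, and let $P$ be the kernel of $H\to Q$. Then $P$ is a minimal prime of $H$, and $\Fract(H/P)\cong Q$.

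Indeed, $Q$ is obtained from $H/P$ by inverting central regular elements, so $H/P$ is a prime order in $Q$. Every prime of $H$ inside $P$ contracts to $\mathfrak p$. The primes contracting to $\mathfrak p$ correspond to the primes of the finite dimensional $F$-algebra $H\otimes_RF$, and so they are pairwise incomparable.

\sub{2.2} (i) Let $U$ be a Hopf algebra that is free of finite rank over a central Hopf subalgebra $\OO(G)$, and let $\varphi\colon D\to G$ be a homomorphism of affine algebraic groups. Set
$$U_\varphi:=U\otimes_{\OO(G)}\OO(D).$$
This is the quotient of the Hopf algebra $U\otimes\OO(D)$ by the ideal generated by the elements $a\otimes1-1\otimes\varphi^*(a)$, for $a\in\OO(G)$. These elements form a coideal stable under the antipode. Hence $U_\varphi$ is a Hopf algebra, free of finite rank over its central Hopf subalgebra $\OO(D)$. (This standard pushout is used, for example, in \cite{AG}.)

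(ii) In the same way, if two Hopf algebras are free of finite rank over a common central Hopf subalgebra $\OO(D)$, then their tensor product over $\OO(D)$ is a Hopf algebra with the same property. If the antipode of $U$ is bijective, we can also apply (i) to the Hopf algebra $U^{\op}$, with the opposite product and the same coproduct, and the result is $U_\varphi^{\op}$. Tensor products and quotients of pointed Hopf algebras are pointed.

\sub{2.3} For each integer $n\ge2$ we next specify a pointed Hopf algebra $U$ with bijective antipode, an algebraic group $G$, a morphism $\pi\colon G\to M_n(k)$, a variety $\mathcal Y$ of polynomials, and a polynomial $\psi$.

(i) Suppose that $\operatorname{char}k=0$. Fix an odd integer $\ell>1$ and a primitive $\ell$th root of unity $\varepsilon$, and assume that $n$ is prime to $\ell$. Let $U$ be the simply connected De Concini--Kac quantized enveloping algebra $U_\varepsilon(\mathfrak{sl}_n)$. Let $G$ be the group of pairs $(b_+,b_-)\in SL_n\times SL_n$ such that $b_+$ is upper triangular, $b_-$ is lower triangular, and their diagonal parts are inverse to each other. Set
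$$\pi(b_+,b_-):=b_-^{-1}b_+,\qquad\psi(X):=X^\ell .$$
Let $\mathcal Y$ be the variety of monic polynomials of degree $n$ whose roots have product $1$.

(ii) Suppose that $\operatorname{char}k=p>2$. Let $U$ be the enveloping algebra $U(\mathfrak{gl}_n)$, let $G$ be the additive group $M_n(k)$, let $\pi$ be the identity map, and set
$$\psi(X):=X^p-X .$$
Let $\mathcal Y$ be the variety of all monic polynomials of degree $n$.

(iii) In both cases we have morphisms
$$G\to\mathcal Y,\quad\gamma\mapsto\det(X-\pi(\gamma)),\qquad\text{and}\qquad
\Psi\colon\mathcal Y\to\mathcal Y,\quad\prod_i(X-\nu_i)\mapsto\prod_i\bigl(X-\psi(\nu_i)\bigr).$$

\sub{2.4} We will use the following known results. Let $Z$ be the center of $U$.

(i) $U$ is free of finite rank over a central Hopf subalgebra $Z_0\cong\OO(G)$. This is the $\ell$-center in case (2.3i) and the $p$-center in case (2.3ii).

(ii) As a scheme over $G=\Spec Z_0$, the spectrum of $Z$ is the fiber product of the two morphisms in (2.3iii):
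$$\Spec Z=\bigl\{(\gamma,f)\in G\times\mathcal Y:\ \Psi(f)=\det(X-\pi(\gamma))\bigr\}.$$

(iii) If a maximal ideal $\mathfrak m$ of $Z$ is a smooth point of $\Spec Z$, then $U_{\mathfrak m}$ is an Azumaya algebra over $Z_{\mathfrak m}$.

In characteristic zero, (i) and (ii) are due to De Concini, Kac, and Procesi (see \cite[\S6]{DKP} and \cite[\S\S19--21]{DP}), and (iii) is due to Brown and Goodearl \cite[\S4]{BG}. These results are usually stated over $\mathbb C$. The objects involved are defined over $\overline{\mathbb Q}$, and so the statements carry over to $k$. In characteristic $p$, (i) follows from the Poincar\'e--Birkhoff--Witt theorem, (ii) is Veldkamp's theorem \cite{Vel} as extended in \cite{MR} and \cite[\S3]{BGo}, and for (iii) see \cite[\S4]{BG} and \cite[\S3]{BGo}. In these references $\mathcal Y$ appears as the quotient of a maximal torus, or of the dual of a Cartan subalgebra, by the Weyl group.

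\sub{2.5} Let $k\subseteq F\subseteq K$ be fields, and let $\gamma\in G(F)$. Let $f\in K[X]$ be monic of degree $n$, with roots $\nu_1,\dots,\nu_n$ in an algebraic closure $\overline K$. We call $f$ \emph{admissible} for $\gamma$ if
\begin{itemize}
\item[(a)] $\prod_i(X-\psi(\nu_i))=\det(X-\pi(\gamma))$,
\item[(b)] $\psi(\nu_i)=\psi(\nu_j)$ only when $\nu_i=\nu_j$, and
\item[(c)] $\nu_1\cdots\nu_n=1$ in case $\operatorname{char}k=0$.
\end{itemize}
Repeated roots are allowed. Condition (b) describes the unramified points studied by Brown and Gordon \cite{BGo}. We will need them in the following form.

\begin{statement}{2.6 Lemma}
Suppose that $f\in K[X]$ is admissible for $\gamma\in G(F)$. Then there exist a central simple $K$-algebra $A$ and a $k$-algebra homomorphism $\eta\colon U\to A$ such that

{\rm(i)} the restriction of $\eta$ to $\OO(G)$ is $\gamma\colon\OO(G)\to F\subseteq K$,

{\rm(ii)} $\eta(U)$ spans $A$ over $K$, and

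{\rm(iii)} $\eta(U)$ contains the coefficients of $f$.
\end{statement}

\begin{proof}
By (a), (c), and (2.4ii), the pair $(\gamma,f)$ defines a homomorphism $Z\to K$. It extends $\gamma$, and its image contains the coefficients of $f$. Set $A:=U\otimes_ZK$. Then (i)--(iii) hold, and we have only to show that $A$ is central simple.

We first check that $\Psi$ is \'etale at $f$, working over $\overline K$. Monic polynomials of degree $n$ are the effective divisors of degree $n$ on the affine line, and $\Psi$ is pushforward along $\psi$. The derivative of $\psi$ does not vanish at any $\nu_i$, and by (b) the map $\psi$ is injective on the set of roots. So $\psi$ maps the formal neighborhood of this set isomorphically onto the formal neighborhood of its image. It therefore identifies the infinitesimal deformations of $f$ with those of $\Psi(f)$, and $\Psi$ is \'etale at $f$ as a map of the space of all monic polynomials of degree $n$. In characteristic zero, the inverse image of $\mathcal Y$ under this map is defined by the equation $(\nu_1\cdots\nu_n)^\ell=1$. It contains $\mathcal Y$ as an open subscheme, and so $\Psi\colon\mathcal Y\to\mathcal Y$ is \'etale at $f$ in this case as well.

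By base change, the kernel $\mathfrak q$ of $Z\to K$ lies in the open set on which $\Spec Z\to G$ is \'etale. This open set is smooth, and it contains a maximal ideal $\mathfrak m\supseteq\mathfrak q$ because $Z$ is affine. By (2.4iii), $A=U_{\mathfrak m}\otimes_{Z_{\mathfrak m}}K$ is central simple over $K$.
\end{proof}

\section{The Examples}

\sub{3.1} Fix an integer $d\ge1$. We define a commutative algebraic group $D$ of dimension $d$, together with one of its non-identity components $D^1$, by
$$\begin{aligned}
D&:=(k^\times)^d\times\{1,\omega,\omega^2\},&\quad D^1&:=(k^\times)^d\times\{\omega\},&\quad&\text{if }\operatorname{char}k=0,\\
D&:=k^d\times\mathbb F_p,&D^1&:=k^d\times\{1\},&&\text{if }\operatorname{char}k=p.
\end{aligned}$$
Here $\omega$ is a primitive cube root of unity, and the second group is additive. Let $F=k(t_1,\dots,t_d)$ be the function field of $D^1$, and let $\delta\in D(F)$ be the generic point of $D^1$.

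Our main result is the following.

\begin{statement}{3.2 Theorem}
Let $K_1,\dots,K_r$ be finitely generated field extensions of $k$, each of transcendence degree $d$. Then there exists a pointed Hopf algebra $H$, free of finite rank over the central Hopf subalgebra $\OO(D)$, with minimal prime ideals $P_1,\dots,P_r$ such that
$$\Fract(H/P_i)\cong M_{s_i}(K_i)$$
as $k$-algebras, for some positive integers $s_i$. In particular, $H$ is an affine noetherian PI Hopf algebra of GK dimension $d$. If $\operatorname{char}k>2$, then $H$ can be taken to be cocommutative.
\end{statement}

The proof occupies (3.3)--(3.9). Most of the work goes into the following statement about a single field.

\begin{statement}{3.3 Proposition}
Let $K$ be a finitely generated field extension of $k$ of transcendence degree $d$. Then there exist a $k$-embedding $F\subseteq K$, an integer $n$ as in {\rm(2.3)}, a homomorphism of algebraic groups $\varphi\colon D\to G$, and polynomials $f_0\in F[X]$ and $f_1\in K[X]$, both admissible for $\varphi(\delta)$, such that the coefficients of $f_1$ generate $K$ over $F$.
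\end{statement}

We prove the proposition in characteristic zero in (3.4)--(3.6), and in characteristic $p$ in (3.7)--(3.8).

\sub{3.4} Assume that $\operatorname{char}k=0$. We begin by choosing $F\subseteq K$ and a primitive element that is a unit.

(i) Write $K=k(y_1,\dots,y_q)$ with no $y_i$ in $k$, and let $R$ be the $k$-algebra generated by the elements $y_i^{\pm1}$ and $(y_i+1)^{\pm1}$. By Noether normalization, $R$ is finite over a polynomial subring $k[t_1,\dots,t_d]$. This gives the embedding $F\subseteq K$. Set $m:=[K:F]$, and let $\Sigma$ be the set of the $m$ embeddings of $K$ in $\overline K$ over $F$.

(ii) Let $\Gamma$ be the subgroup of $R^\times$ generated by the $y_i$ and the $y_i+1$. For $\sigma,\tau\in\Sigma$, consider the homomorphisms $\Gamma\to\overline K^\times/k^\times$ given by
$$\nu\mapsto\sigma(\nu)\tau(\nu),\qquad\text{and, when }\sigma\ne\tau,\qquad\nu\mapsto\sigma(\nu)/\tau(\nu).$$
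None of these is trivial. For the first, let $y=y_1$. If $\sigma(y)\tau(y)$ and $\sigma(y+1)\tau(y+1)$ were both in $k$, then $\sigma(y)+\tau(y)$ would be in $k$, and $y$ would be algebraic over $k$. For the second, choose $y=y_i$ with $\sigma(y)\neq\tau(y)$. If $\sigma(y)=a\tau(y)$ and $\sigma(y)+1=b(\tau(y)+1)$ with $a,b\in k$, then $(a-b)\tau(y)=b-1$. This forces $a=b=1$, contrary to the choice of $y$.

(iii) The group $\overline K^\times/k^\times$ is torsion free. So the kernels of the finitely many homomorphisms in (ii) have smaller rank than $\Gamma$, and we can choose $\nu\in\Gamma$ outside all of them. Then the $2m+1$ elements
$$1,\qquad\sigma(\nu),\qquad\sigma(\nu)^{-1}\qquad(\sigma\in\Sigma)$$
are pairwise distinct modulo $k^\times$. In particular, $K=F(\nu)$. Both $\nu$ and $\nu^{-1}$ are integral over $k[t_1,\dots,t_d]$. Hence the companion matrix $Y$ of the minimal polynomial of $\nu$ over $F$ lies in $GL_m(k[t_1,\dots,t_d])$.

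\sub{3.5} We next construct $\varphi$, still in characteristic zero.

(i) Define a matrix $\Theta\in M_m(\OO(D))$ one component at a time. On $D^1$ set
$$\Theta:=Y^\ell+Y^{-\ell}-2 .$$
On the inverse of $D^1$ set $\Theta(x):=\Theta(x^{-1})$, and on the identity component set $\Theta:=0$. Then $\Theta$ is invariant under inversion and vanishes at the identity.

The characters of $D$ form a basis of $\OO(D)$. Writing $\Theta=\sum_\chi\Theta_\chi\,\chi$ with $\Theta_\chi\in M_m(k)$, we have $\Theta_\chi=\Theta_{\chi^{-1}}$ and $\sum_\chi\Theta_\chi=0$. Therefore
$$\Theta=-\tfrac12\sum_\chi\Theta_\chi\,(2-\chi-\chi^{-1}).$$
Decomposing each $\Theta_\chi$ into matrices of rank one, we obtain
$$\Theta=A\,(2-\beta-\beta^{-1})\,B,$$
where $\beta$ is an $N\times N$ diagonal matrix of characters of $D$, and $A$ and $B$ are matrices over $k$ of sizes $m\times N$ and $N\times m$. We may enlarge $N$ by adding zero columns to $A$, zero rows to $B$, and trivial characters to $\beta$. Since $\ell$ is odd, we can thus assume that $N\ge m$ and that $n:=2N+m$ is prime to $\ell$.

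(ii) Using blocks of sizes $N$, $N$, $m$, set
$$\rho:=\begin{bmatrix}\beta&0&0\\0&\beta^{-1}&0\\0&0&1\end{bmatrix},\quad
L:=\begin{bmatrix}1&0&0\\1&1&0\\A&A&1\end{bmatrix},\quad
V:=\begin{bmatrix}1&1&0\\0&-1&B\\0&0&1\end{bmatrix},\quad
C:=LV=\begin{bmatrix}1&1&0\\1&0&B\\A&0&1+AB\end{bmatrix}.$$
Then $\rho$ is a homomorphism from $D$ to the diagonal torus of $SL_n$, the matrix $L$ is lower triangular, and $V$ is upper triangular. So
$$\varphi(x):=\bigl(V\rho(x)V^{-1},\;L^{-1}\rho(x)^{-1}L\bigr)$$
defines a homomorphism $\varphi\colon D\to G$. Moreover,
$$\pi\circ\varphi=L^{-1}\rho\,LV\rho\,V^{-1}=L^{-1}\bigl(\rho\,C\rho\,C^{-1}\bigr)L .$$

(iii) Since $\det C=(-1)^N$, the characteristic polynomial of $\pi\circ\varphi$ is
$$(-1)^N\det(XC-\rho\,C\rho)=(-1)^N\det\begin{bmatrix}X-\beta^2&X-1&0\\X-1&0&(X-\beta^{-1})B\\A(X-\beta)&0&(X-1)(1+AB)\end{bmatrix}.$$
Interchanging the first two block columns and then taking a Schur complement, we find that this equals
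$$(X-1)^{2N}\det\Bigl((X-1)(1+AB)-(X-1)^{-1}A(X-\beta)(X-\beta^{-1})B\Bigr).$$
Now $A(X-\beta)(X-\beta^{-1})B=(X-1)^2AB+X\Theta$. Consequently,
$$\det(X-\pi\circ\varphi)=(X-1)^{n-2m}\det\bigl((X-1)^2-X\Theta\bigr).$$
On $D^1$ we have $(X-1)^2-X\Theta=(X-Y^\ell)(X-Y^{-\ell})$, and so
$$\det\bigl(X-\pi(\varphi(\delta))\bigr)=(X-1)^{n-2m}\prod_{\sigma\in\Sigma}\bigl(X-\sigma(\nu)^\ell\bigr)\bigl(X-\sigma(\nu)^{-\ell}\bigr).$$

\sub{3.6} Set
$$f_0:=(X-1)^{n-2m}\prod_{\sigma\in\Sigma}\bigl(X-\sigma(\nu)\bigr)\bigl(X-\sigma(\nu)^{-1}\bigr),\qquad
f_1:=f_0\cdot\frac{(X-\varepsilon\nu)(X-\varepsilon^{-1}\nu^{-1})}{(X-\nu)(X-\nu^{-1})}.$$
Then $f_0\in F[X]$ and $f_1\in K[X]$. Both satisfy (2.5a) by (3.5iii), both satisfy (2.5b) by (3.4iii), and (2.5c) is clear.

Let $E$ be the subfield of $K$ generated over $F$ by the coefficients of $f_1$. Since $\nu\notin k$, the displayed fraction is $f_1/f_0$ in lowest terms, with monic numerator and denominator. Both of these therefore lie in $E[X]$. So $E$ contains $\nu+\nu^{-1}$ and $\varepsilon\nu+\varepsilon^{-1}\nu^{-1}$. As $\varepsilon\ne\varepsilon^{-1}$, it contains $\nu$, and $E=K$. This proves (3.3) in characteristic zero.

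\sub{3.7} Now assume that $\operatorname{char}k=p$. Choose $\nu\in K\setminus K^p$, and set $\kappa:=\nu^p-\nu$. Then $d\kappa=-d\nu\neq0$, so $\kappa$ belongs to a separating transcendence basis of $K$ over $k$. Adjoining a primitive element, we can write $K=k(\kappa,y_1,\dots,y_d)$. These $d+1$ generators satisfy an irreducible polynomial $h_0$, say of total degree $m$. At least one partial derivative of $h_0$ is nonzero, because $k$ is perfect.

For $c_1,\dots,c_d\in k$, set $t_i:=y_i-c_i\kappa$ and
$$h(X,T_1,\dots,T_d):=h_0(X,\,T_1+c_1X,\,\dots,\,T_d+c_dX).$$
For a general choice of the $c_i$, the coefficient of $X^m$ in $h$ is nonzero and $\partial h/\partial X\ne0$. Fix such a choice, and scale $h$ to be monic in $X$. Then $K$ is algebraic over $k(t_1,\dots,t_d)$, so the $t_i$ are algebraically independent, and we obtain the embedding $F\subseteq K$. Furthermore, $K=F(\kappa)=F(\nu)$ is separable over $F$, and $h(X,t_1,\dots,t_d)$ is the minimal polynomial of $\kappa$. Again let $\Sigma$ be the set of the $m$ embeddings of $K$ in $\overline K$ over $F$.

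\sub{3.8} (i) We express $h$ as a determinant by a familiar device (cf.\ \cite{Val}). Let $\tilde h(X,T_0,\dots,T_d)$ be the homogenization of $h$, of degree $m$. Write
$$\tilde h(1,T_0,\dots,T_d)=1-\sum_wa_ww,$$
where $w$ runs over nonconstant monomials and $a_w\in k$. Form a directed graph consisting of one cycle for each $w$ that occurs, of length $\deg w$, these cycles having only a base vertex in common. Label the edges of the cycle for $w$ by the variables in $w$, and multiply one of its labels by $a_w$. Add an isolated vertex, so that the number $n$ of vertices is at least $2$.

Let $M(T_0,\dots,T_d)$ be the weighted adjacency matrix. Its entries are linear forms. No two cycles of the graph are disjoint, and so $\det(1-M)=1-\sum_wa_ww$. By homogeneity,
$$\det(X-M)=X^{n-m}\,\tilde h(X,T_0,\dots,T_d).$$
Here $n\ge m$, since $X$ does not divide $h$.

(ii) Define $\varphi\colon D\to G=M_n(k)$ by $\varphi(x_1,\dots,x_d,z):=M(z,x_1,\dots,x_d)$. This is a homomorphism of additive groups, and
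$$\det\bigl(X-\varphi(\delta)\bigr)=X^{n-m}\prod_{\sigma\in\Sigma}\bigl(X-\sigma(\kappa)\bigr).$$
Set
$$f_0:=X^{n-m}\prod_{\sigma\in\Sigma}\bigl(X-\sigma(\nu)\bigr)\in F[X],\qquad f_1:=f_0\cdot\frac{X-\nu-1}{X-\nu}\in K[X].$$
We have $\psi(0)=0$, $\psi(\sigma(\nu))=\sigma(\kappa)$, and $\psi(\nu+1)=\kappa$. The elements $\sigma(\kappa)$ are distinct and nonzero, so $f_0$ and $f_1$ are admissible for $\varphi(\delta)$. As in (3.6), reducing $f_1/f_0$ to lowest terms shows that the field generated over $F$ by the coefficients of $f_1$ contains $\nu$. The proof of (3.3) is now complete.

\sub{3.9} We can now prove the theorem. Apply (3.3) to each $K_j$. We obtain a finite extension $F\subseteq K_j$, a Hopf algebra $U_j$ and group $G_j$ as in (2.3), a homomorphism $\varphi_j\colon D\to G_j$, and polynomials $f_{j,0}\in F[X]$ and $f_{j,1}\in K_j[X]$. Set $H_j:=(U_j)_{\varphi_j}$, and set
$$H:=H_1\otimes H_1^{\op}\otimes\cdots\otimes H_r\otimes H_r^{\op},$$
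with all tensor products taken over $\OO(D)$. The Hopf algebra $\OO(D)$ is generated by grouplike elements in characteristic zero and by primitive elements in characteristic $p$. So, by (2.2), $H$ is a pointed Hopf algebra, free of finite rank over the central Hopf subalgebra $\OO(D)$. In characteristic $p$ it is generated by primitive elements and hence is cocommutative.

Fix $i$, and write $K:=K_i$. For each $j$, apply (2.6) to the point $\varphi_j(\delta)\in G_j(F)$ and the field $K$, using the polynomial $f_{i,1}$ when $j=i$ and the polynomial $f_{j,0}\in F[X]\subseteq K[X]$ when $j\ne i$. We obtain central simple $K$-algebras $A_j$ and homomorphisms $\eta_j\colon U_j\to A_j$. By (2.6i), each $\eta_j$ extends to a homomorphism $H_j\to A_j$ that restricts to $\delta$ on $\OO(D)$. Together these give an $F$-algebra homomorphism
$$H\otimes_{\OO(D)}F\longrightarrow Q:=A_1\otimes_KA_1^{\op}\otimes_K\cdots\otimes_KA_r\otimes_KA_r^{\op}.$$
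Note that $Q$ is a full matrix algebra over $K$. By (2.6iii), the image contains the coefficients of $f_{i,1}$, and so it contains $K$. By (2.6ii), the image spans $Q$ over $K$. Hence the homomorphism is surjective. By (2.1ii), the kernel $P_i$ of $H\to Q$ is a minimal prime ideal with $\Fract(H/P_i)\cong Q$. \qed

\begin{statement}{3.10 Corollary}
{\rm(i)} Let $K_1,\dots,K_r$ be finitely generated field extensions of $k$. There is a noetherian Hopf algebra having, for each $i$, a minimal prime factor whose Goldie quotient ring is Morita equivalent over $k$ to $K_i$, if and only if the $K_i$ all have the same transcendence degree over $k$.

{\rm(ii)} For all $d,r\ge1$ there is an affine noetherian PI Hopf algebra of GK dimension $d$ with $r$ minimal prime factors, no two of which are Morita equivalent or derived equivalent over $k$.
\end{statement}

\begin{proof}
(i) Necessity follows from (2.1i) and the theorem of Zhao and Zhou \cite[Theorem 4.4]{ZZ} that $\GKdim H/P=\GKdim H$ for every minimal prime $P$ of a noetherian Hopf algebra $H$. Sufficiency is (3.2), the case of transcendence degree zero being trivial.

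(ii) Apply (3.2) and (2.1i) to pairwise nonisomorphic fields, such as the function fields of $\mathcal C_i\times\mathbb A^{d-1}$ for curves $\mathcal C_i$ of distinct genera.
\end{proof}

\section{Semiprime Examples}

The proof of (3.2) does not provide semiprime Hopf algebras. For a smaller class of fields these can be written down directly, without any appeal to (2.4). In this section $\operatorname{char}k=0$.

\sub{4.1} (i) Let $\mathcal C$ be an elliptic or hyperelliptic curve, and let $n$ be twice its genus. Express $\mathcal C$ as a double cover of the projective line, move two of the branch points to $0$ and $\infty$, and rescale the coordinate $u$. Then
$$k(\mathcal C)=k(u)\Bigl(\sqrt{u\textstyle\prod_{r\in\Z/n\Z}(1-a_ru)}\,\Bigr),$$
where $a_r\in k^\times$ and $\prod_ra_r=1$. Choose $b_r\in k^\times$ with $b_{r-1}/b_r=a_r$ for all $r\in\Z/n\Z$. Let $\zeta$ be a primitive $n$th root of unity, and set
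$$c_{ij}:=\sum_{r\in\Z/n\Z}b_r\,\zeta^{r(i+j)}\qquad(1\le i,j\le n).$$

(ii) Let $H$ be the algebra generated by $g^{\pm1}$, $x_1,\dots,x_n$, and a central element $z$, subject to
$$z^n=1,\qquad gx_i=-x_ig,\qquad x_ix_j+x_jx_i=2c_{ij}(1-g^2z^{i+j}).$$
Declare $g$ and $z$ to be grouplike, and set
$$\Delta(x_i):=x_i\otimes1+gz^i\otimes x_i .$$
Without the last family of relations, this defines a Hopf algebra, namely a Radford biproduct \cite{Rad} of a free algebra with the group algebra of $\Z\times\Z/n\Z$. In that biproduct, the element $e:=x_ix_j+x_jx_i-2c_{ij}(1-g^2z^{i+j})$ satisfies $\Delta(e)=e\otimes1+g^2z^{i+j}\otimes e$. So $H$ is a pointed Hopf algebra. It is a lifting of a bosonized exterior algebra, of the kind constructed for finite groups by Andruskiewitsch and Schneider \cite{AS}.

\begin{statement}{4.2 Theorem}
The Hopf algebra $H$ is affine, noetherian, and PI of GK dimension one, and it is a direct product of $n$ prime algebras $H_0,\dots,H_{n-1}$. The center of $\Fract H_0$ is a rational function field over $k$, and the center of $\Fract H_1$ is $k(\mathcal C)$. In particular, $H$ is semiprime, and $H_0$ and $H_1$ are minimal prime factors that are not Morita equivalent.
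\end{statement}

\begin{proof}
Set $u:=g^2$. By its presentation, $H$ is a Clifford algebra on the generators $g,x_1,\dots,x_n$ over the commutative ring $k[u^{\pm1},z]/\langle z^n-1\rangle$. It is therefore free of rank $2^{n+1}$ over this ring, and it is the direct product of the algebras $H_s:=H/\langle z-\zeta^s\rangle$, for $0\le s<n$.

Define $y_r\in H_s$, for $r\in\Z/n\Z$, by the invertible substitution $x_i=\sum_r\zeta^{ri}y_r$. Since
$$c_{ij}\bigl(1-u\zeta^{s(i+j)}\bigr)=\sum_r(b_r-ub_{r-s})\,\zeta^{ri}\zeta^{rj},$$
the elements $g$ and $y_r$ pairwise anticommute, and $y_r^2=b_r-ub_{r-s}$. Thus $Q_s:=H_s\otimes_{k[u^{\pm1}]}k(u)$ is the Clifford algebra of a nondegenerate quadratic form of odd rank $n+1$ over $k(u)$. Such an algebra is the tensor product of a central simple $k(u)$-algebra with its center (see, e.g., \cite[Chapter V]{Lam}), and here the center is
$$k(u)[w]\Big/\Bigl\langle w^2-u\prod_r(b_r-ub_{r-s})\Bigr\rangle .$$
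The polynomial $u\prod_r(b_r-ub_{r-s})$ has a simple zero at $u=0$, so the center is a field and $Q_s$ is simple. Since $H_s$ is free over $k[u^{\pm1}]$, it is a prime order in $Q_s$.

For $s=0$ the polynomial is a scalar multiple of $u(1-u)^n$. As $n$ is even, the center of $Q_0$ is $k(\sqrt u)$. For $s=1$ it is a scalar multiple of $u\prod_r(1-a_ru)$, and the center of $Q_1$ is $k(\mathcal C)$. The last assertion follows from (2.1i).
\end{proof}

\sub{4.3 Remarks} (i) If one wants only to distinguish the factors themselves, and not their quotient rings, a group algebra suffices. Let the infinite dihedral group $D_\infty$ act on $\Z/3\Z$, with the reflections acting by inversion. Then
$$k[\Z/3\Z\rtimes D_\infty]\cong kD_\infty\times M_2(k[x^{\pm1}]).$$
The first factor has a nonsplit extension between nonisomorphic simple modules, and the second does not. However, the Goldie quotient rings of both factors are $2\times2$ matrix rings over a rational function field. The point of (3.2) and (4.2) is that the question of Brown and Goodearl cannot be repaired by localizing.

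(ii) We do not know whether the Hopf algebra in (3.2) can always be chosen to be semiprime. Already in dimension one we can ask: Which algebraic curves arise from the minimal prime factors of semiprime affine Hopf algebras?

\end{document}
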